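\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Symn}{\mathcal{S}(n)}
\newcommand{\FD}{\widetilde{\F}}
\newcommand{\veps}{\varepsilon}
\newcommand{\USC}{\mathrm{USC}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}

\title[Comparison without measure theory]{Comparison principles for constant
coefficient nonlinear potential theories without measure theory}
\author{Claude}
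\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the comparison theorems of Cirant,
Harvey, Lawson and Payne for constant coefficient subequations with a
monotonicity cone. The existing proofs, including the one by the theorem on
sums, rest on Alexandrov's theorem and on the Jensen--S{\l}odkowski lemma.
We replace both by finitely many applications of one explicit radial barrier.

The key observation is that a test function for a sum $U(x)+V(y)$ can be
improved by a definite amount unless its mixed second derivatives are small.
The proof uses only Taylor's formula and the fact that an upper semicontinuous
function attains its maximum on a compact set.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The aim of this paper is to prove the {\em comparison principles} of Cirant,
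Harvey, Lawson and Payne \cite{CHLP}, in their full generality, by
differential calculus alone. For $C^2$ functions these principles follow in a
few lines from {\em monotonicity} and {\em duality}. The difficulty lies in
passing to semicontinuous functions. Since Jensen's work \cite{Je88}, this has
been done by regularizing and then using measure theory to locate a suitable
point of twice differentiability. We shall see that no such point is needed.

\subsection{The Setting}

Let $\Symn$ denote the real symmetric $n\times n$ matrices, and let
$\J^2:=\R\times\R^n\times\Symn$. The $2$-jet of a $C^2$ function $\varphi$ at
$x$ is $J^2_x\varphi:=(\varphi(x),D\varphi(x),D^2\varphi(x))$. We write
$\USC(X)$ for the upper semicontinuous functions $X\to[-\infty,\infty)$.

Let $X$ be open and $u\in\USC(X)$. A function $\varphi$, of class $C^2$ near
$x\in X$, is an {\em upper test function} for $u$ at $x$ if $u\le\varphi$ near
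$x$ and $u(x)=\varphi(x)$. The $2$-jets at $x$ of these functions form the set
$J^{2,+}_xu$ of {\em upper test jets}. Given $\F\subset\J^2$, we call $u$
{\em $\F$-subharmonic} on $X$ if $J^{2,+}_xu\subset\F$ for all $x\in X$. The
{\em dual} of $\F$ is
\begin{equation}\label{dual}
\FD:=\{J\in\J^2:\ -J\notin\Int\F\},
\end{equation}
and $w$ is {\em $\F$-superharmonic} if $-w$ is $\FD$-subharmonic.

A {\em subequation} is a non-empty proper subset $\F\subset\J^2$ which is the
closure of its interior and satisfies
\begin{itemize}
\item[(P)] $(r,p,A)\in\F$ and $A'\ge A$ imply $(r,p,A')\in\F$;
\item[(N)] $(r,p,A)\in\F$ and $r'\le r$ imply $(r',p,A)\in\F$.
\end{itemize}
A subequation $\cM$ which is a convex cone with vertex at the origin is a
{\em monotonicity cone subequation}, and $\F$ is {\em $\cM$-monotone} if
$\F+\cM\subset\F$.

\subsection{The Comparison Theorems}

Throughout, $\Omega\subset\R^n$ is a bounded open set. We say that
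{\em comparison holds for $\F$ on $\overline\Omega$} if
\begin{equation}\label{CP}
u+v\le0\ \text{ on }\partial\Omega
\quad\Longrightarrow\quad
u+v\le0\ \text{ on }\Omega
\end{equation}
whenever $u,v\in\USC(\overline\Omega)$, with $u$ being $\F$-subharmonic and $v$
being $\FD$-subharmonic on $\Omega$. A {\em strict approximator} for $\cM$ on
$\Omega$ is a function $\psi\in C(\overline\Omega)\cap C^2(\Omega)$ with
$J^2_x\psi\in\Int\cM$ for all $x\in\Omega$.

\begin{thm}[{The General Comparison Theorem \cite[Theorem 7.5]{CHLP}}]
\label{thm:general}
Let $\cM$ be a monotonicity cone subequation and let $\F$ be an $\cM$-monotone
subequation. If $\cM$ has a strict approximator on $\Omega$, then comparison
holds for $\F$ on $\overline\Omega$.
\end{thm}

The main result of \cite{CHLP} makes the admissible domains explicit. Let
$\gamma\in[0,\infty)$, let $R\in(0,\infty]$, and let $\cD\subset\R^n$ be a
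closed convex cone with non-empty interior. With $1/\infty:=0$, set
\begin{equation}\label{family}
\cM(\gamma,\cD,R):=\Bigl\{(r,p,A)\in\J^2:\ r\le-\gamma|p|,\ \ p\in\cD,\ \
A\ge\frac{|p|}{R}I\Bigr\}.
\end{equation}

\begin{thm}[{The Fundamental Family Comparison Theorem \cite[Theorem 7.6]{CHLP}}]
\label{thm:family}
Let $\cM$ be a monotonicity cone subequation and let $\F$ be an $\cM$-monotone
subequation.
\begin{itemize}
\item[(a)] If $\cM\supset\cM(\gamma,\cD,R)$ with $R<\infty$, then comparison
holds for $\F$ on $\overline\Omega$ whenever $\Omega$ lies in a translate of
$\cD\cap B_R(0)$.
\item[(b)] If $\cM\supset\cM(\gamma,\cD,\infty)$, then comparison holds for
$\F$ on $\overline\Omega$ for every $\Omega$.
\item[(c)] The inclusion in {\rm(a)} always holds for some $\gamma$, $\cD$ and
$R<\infty$.
\end{itemize}
\end{thm}

\subsection{The Method}

The proof has four steps, and the first two are the new ones. They concern a
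function of separated variables $W(x,y)=U(x)+V(y)$. If $W$ were smooth, its
Hessian would be block diagonal. We look for an upper test function with nearly
the same property.

\smallskip
\noindent{\bf Step 1.\ (One barrier)} If a test function for $W$ has mixed
Hessian block $C\ne0$, then it lies above $W$ with a gap that can be read off
from $C$. A radial barrier centered in this gap gives a new test function at a
nearby point. The Hessian may rise a little, but its trace falls by a large
multiple of that rise (Lemma \ref{lem:barrier}).

\smallskip
\noindent{\bf Step 2.\ (Repetition)} If the traces of the test Hessians are
bounded below, then Step 1 can be repeated only finitely often before $C$
becomes small. The total rise of the Hessian is small as well
(Lemma \ref{lem:decoupling}).

\smallskip
\noindent{\bf Step 3.\ (Addition)} The sup-convolution supplies the lower
bound. It follows that every upper test jet of $u+v$ is a limit of sums of
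upper test jets of $u$ and of $v$ (Theorem \ref{thm:sum}).

\smallskip
\noindent{\bf Step 4.\ (Monotonicity and duality)} Comparison now follows as it
does for $C^2$ functions (Section \ref{sec:CP}).

\smallskip
Section \ref{sec:operators} adds the short passage from subequations to
differential operators. No result from the literature is used in any of the
proofs.

\subsection{Comparison with the Literature and Scope of the Method}

The proof in \cite{CHLP} follows the monotonicity and duality method of Harvey
and Lawson \cite{HL09}. It truncates the subharmonics, takes sup-convolutions,
applies the Almost Everywhere Theorem of \cite{HLae}, and removes the
approximations by stability theorems. A shorter route is to double the
variables and quote the theorem on sums of Crandall and Ishii
\cite{CI90}, \cite[Theorem 3.2]{CIL92}, which grew out of \cite{Je88,Is89,Cr89}.

Both routes rest on the same two facts about semiconvex functions. One is
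Alexandrov's theorem that they are twice differentiable almost everywhere. The
other is the lemma of Jensen \cite{Je88} and S{\l}odkowski \cite{Sl84} that
their contact sets have positive measure. The most economical complete account
we know is the appendix of \cite{CIL92}, and a detailed recent one is the book
of Payne and Redaelli \cite{PR}. The short geometric proof of Alexandrov's
theorem by Azagra, Cappello and Haj{\l}asz \cite{ACH} still uses Rademacher's
theorem and Lebesgue's density theorem. The preprint \cite{Oh26} announces a
comparison principle obtained without the theorem on sums, but it assumes
strict monotonicity in $r$, which is not available here.

Section \ref{sec:decoupling} takes the place of both facts, and of all the
measure theory behind them. We have not found its argument in the literature.
What is new is the proof, and not the statements. Lemma \ref{lem:decoupling} is
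an approximate form of the semiconvex case of the theorem on sums. Theorem
\ref{thm:sum} is a form of the second order ``fuzzy sum rule'' of Deville and
El Haddad \cite{DE95} (see also Ioffe and Penot \cite{IP97}), which Luo and
Eberhard \cite{LE05} have used to prove comparison principles.

Several tools are borrowed. Using a radial barrier on a shell is Hopf's device
for the strong maximum principle \cite{Ho27}. Improving a derivative until no
definite gain is possible is an idea familiar from first order
differentiability theory, as in Preiss \cite{Pr90}. The sup-convolution
\cite{JLS88} and the doubling of variables in Section \ref{sec:addition} are
standard. Sections \ref{sec:CP} and \ref{sec:operators} condense arguments from
\cite{CHLP}.

Measure theory does give more. In particular, our method says nothing about the
size of contact sets and does not yield the Almost Everywhere Theorem.
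Comparison requires neither.

\section{Test Functions for Sums with Separated Variables}\label{sec:decoupling}

In this section $U,V:\R^n\to\R$ are continuous, and
\[
W(z):=U(x)+V(y),\qquad z=(x,y)\in\R^{2n}.
\]

\begin{defn}\label{defn:contact}
A {\em contact} of $W$ is a triple $(z,g,H)=(z,D\Phi(z),D^2\Phi(z))$, where
$\Phi$ is an upper test function for $W$ at $z$. In the decomposition
\[
H=\begin{pmatrix}A&C\\ C^T&B\end{pmatrix}
\]
into $n\times n$ blocks, $C$ is the {\em mixed block}. Its operator norm is
denoted by $\|C\|$.
\end{defn}

We need one computation. For $z\ne0$, let $P_z$ be the orthogonal projection
onto the line through $z$. Then
\begin{equation}\label{radial}
-D^2\bigl(|z|^{-m}\bigr)=m|z|^{-m-2}\bigl(I-(m+2)P_z\bigr).
\end{equation}

\begin{lem}[The Barrier Lemma]\label{lem:barrier}
Let $m>2n$, and let $(z_0,g,H)$ be a contact of $W$ with mixed block $C\ne0$.
Then there are contacts $(z',g',H')$, with $(z',g')$ arbitrarily close to
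$(z_0,g)$, each of which satisfies
\begin{equation}\label{gain}
H'\le H+2sI\quad\text{and}\quad \tr H'\le\tr H-(m-2n)s
\qquad\text{for some }s\ge5^{-m-2}\|C\|.
\end{equation}
\end{lem}

\begin{proof}
Translate so that $z_0=0$, and let $\Phi$ be a test function giving the
contact. Since the variables are separated, for $z$ near $0$ we have
\begin{equation}\label{gap}
\begin{aligned}
W(x,y)&=W(x,0)+W(0,y)-W(0,0)\\
&\le\Phi(x,0)+\Phi(0,y)-\Phi(0,0)
=\Phi(x,y)-\langle x,Cy\rangle+o(|z|^2),
\end{aligned}
\end{equation}
where the last equality is Taylor's formula.

Put $\kappa:=\|C\|$, choose unit vectors $a,b\in\R^n$ with
$\langle a,Cb\rangle=\kappa$, and set $e:=(3a,3b)$. Then $1<|e|<5$, and
\begin{equation}\label{inner}
\langle x,Cy\rangle\ge(9-3-3-1)\kappa=2\kappa\qquad\text{if }|z-e|=1.
\end{equation}
For small $t>0$, consider on the shell $1\le|z-e|\le5$ the function
\[
h_t(z):=t^{-2}(W-\Phi)(tz)+\kappa|z-e|^{-m}.
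\]
On the inner sphere, $h_t\le-2\kappa+o(1)+\kappa<0$ by \eqref{gap} and
\eqref{inner}. On the outer sphere, $h_t\le\kappa5^{-m}$ because $W\le\Phi$.
Since $h_t(0)=\kappa|e|^{-m}>\kappa5^{-m}$, the maximum of $h_t$ is attained at
an interior point $\zeta=\zeta(t)$ of the shell. This means that
\[
z\ \longmapsto\ \Phi(z)-\kappa t^2|t^{-1}z-e|^{-m}+t^2h_t(\zeta)
\]
is an upper test function for $W$ at $z':=t\zeta$. As $t\to0$, we have
$z'\to0$ and its gradient at $z'$ is $g'=g+O(t)$. By \eqref{radial}, its
Hessian at $z'$ is
\[
H'=H+s\bigl(I-(m+2)P_{\zeta-e}\bigr)+o(1),\qquad
s:=\kappa m|\zeta-e|^{-m-2}\ge5^{-m-2}\kappa.
\]
The middle term is at most $sI$ and has trace $-(m-2n)s-2s$. The lower bound
on $s$ does not depend on $t$, so \eqref{gain} holds for all small $t$.
\end{proof}

\begin{lem}[The Decoupling Lemma]\label{lem:decoupling}
Suppose that $\tr H$ is bounded below over all contacts $(z,g,H)$ of $W$. Then,
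for each contact $(z_0,g_0,H_0)$ and each $\veps>0$, there is a contact
$(z,g,H)$, with mixed block $C$, such that
\begin{equation}\label{decoupled}
|z-z_0|+|g-g_0|<\veps,\qquad H\le H_0+\veps I,\qquad \|C\|\le\veps.
\end{equation}
\end{lem}

\begin{proof}
Choose $L>0$ with $\tr H\ge\tr H_0-L$ for all contacts, and put
$m:=2n+2L/\veps$. Start from $(z_0,g_0,H_0)$ and apply Lemma \ref{lem:barrier}
repeatedly, for as long as the mixed block has norm greater than $\veps$. At the
$j$-th step, require $|z_j-z_{j-1}|+|g_j-g_{j-1}|<2^{-j}\veps$, and let $s_j$
be the number in \eqref{gain}. With $\sigma_j:=s_1+\dots+s_j$, we obtain
\[
H_j\le H_0+2\sigma_jI\qquad\text{and}\qquad
-L\le\tr H_j-\tr H_0\le-\frac{2L}{\veps}\,\sigma_j.
\]
Hence $2\sigma_j\le\veps$ for every $j$. Each $s_j$ is at least
$5^{-m-2}\veps$, so the process stops. The last contact satisfies
\eqref{decoupled}.
\end{proof}

\section{Test Jets of a Sum and Subharmonic Addition}\label{sec:addition}

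We now pass to arbitrary upper semicontinuous functions. No constraint set is
involved yet.

\begin{thm}[The Sum Rule]\label{thm:sum}
Let $X\subset\R^n$ be open, let $u,v\in\USC(X)$, and let
$J\in J^{2,+}_{x_0}(u+v)$. Then there are points $\xi_k,\eta_k\to x_0$ and jets
$J_k\in J^{2,+}_{\xi_k}u$ and $J'_k\in J^{2,+}_{\eta_k}v$ with $J_k+J'_k\to J$.
\end{thm}

\begin{proof}
Write $J=J^2_{x_0}\varphi$ with $\varphi$ an upper test function for $u+v$.
After adding $|x-x_0|^4$ and multiplying by a cutoff function, we may assume
that $\varphi\in C^2(\R^n)$ is bounded and that
\begin{equation}\label{strict}
u+v<\varphi\quad\text{on }K\setminus\{x_0\},
\end{equation}
where $K\subset X$ is a closed ball centered at $x_0$. Note that $u(x_0)$ and
$v(x_0)$ are finite, and that $u$ and $v$ are bounded above on $K$.

\smallskip
\noindent{\em Step 1: A lower bound for test Hessians.} For $k=1,2,\dots$ and
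$x,y\in\R^n$, define
\begin{equation}\label{supconv}
U_k(x):=\max_{\xi\in K}\bigl\{u(\xi)-k|x-\xi|^2\bigr\},\qquad
V_k(y):=\max_{\eta\in K}\bigl\{v(\eta)-k|y-\eta|^2\bigr\}.
\end{equation}
These functions are finite and, since $K$ is bounded, locally Lipschitz. Put
$W_k(x,y):=U_k(x)+V_k(y)$. Freezing the maximizers $\xi$ and $\eta$ shows that
$W_k$ is touched from below, at every point, by a quadratic with Hessian
$-2kI$. So every contact of $W_k$ has $H\ge-2kI$, and Lemma
\ref{lem:decoupling} applies to $W_k$.

\smallskip
\noindent{\em Step 2: Decoupling.} Fix $k$. The continuous function
\[
f_k(x,y):=W_k(x,y)-\varphi(x)-k|x-y|^2
\]
tends to $-\infty$ at infinity, and $f_k(x_0,x_0)\ge0$. It therefore has a
non-negative maximum at some point $(\hat x,\hat y)$. There
$\Phi(x,y):=\varphi(x)+k|x-y|^2+\max f_k$ is an upper test function for $W_k$,
and
\[
D_x\Phi+D_y\Phi=D\varphi(\hat x),\qquad
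\bigl\langle D^2\Phi\,(h,h),(h,h)\bigr\rangle
=\langle D^2\varphi(\hat x)h,h\rangle\quad\text{for }h\in\R^n.
\]
Apply Lemma \ref{lem:decoupling} to this contact. It gives an upper test
function $\Psi_k$ for $W_k$ at a point $(x_k,y_k)$ within $\veps$ of
$(\hat x,\hat y)$. Let $(p_k,q_k)$ be the gradient of $\Psi_k$ at $(x_k,y_k)$,
and let $A_k,B_k$ be the diagonal blocks of its Hessian. Using
\eqref{decoupled}, with the matrix inequality evaluated on the vectors $(h,h)$,
we find
\[
|p_k+q_k-D\varphi(\hat x)|\le2\veps,\qquad
A_k+B_k\le D^2\varphi(\hat x)+4\veps I.
\]
Since $f_k$, $D\varphi$ and $D^2\varphi$ are continuous, we can choose
$\veps=\veps(k)$ so small that
\begin{equation}\label{three}
f_k(x_k,y_k)\ge-\tfrac1k,\qquad
|p_k+q_k-D\varphi(x_k)|\le\tfrac1k,\qquad
A_k+B_k\le D^2\varphi(x_k)+\tfrac1kI.
\end{equation}

\smallskip
\noindent{\em Step 3: Return to $u$ and $v$.} Let $\xi_k,\eta_k\in K$ be
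maximizers in \eqref{supconv} for $U_k(x_k)$ and $V_k(y_k)$. The first
inequality in \eqref{three} reads
\[
k\bigl(|x_k-\xi_k|^2+|y_k-\eta_k|^2+|x_k-y_k|^2\bigr)-\tfrac1k
\ \le\ u(\xi_k)+v(\eta_k)-\varphi(x_k)\ =:\ d_k.
\]
The numbers $d_k$ are bounded above, so the distances between the four points
tend to zero. Along any subsequence for which $\xi_k\to\bar x\in K$, upper
semicontinuity gives
\[
0\le\liminf d_k\le\limsup d_k\le(u+v-\varphi)(\bar x),
\]
so $\bar x=x_0$ by \eqref{strict}. Thus all four sequences converge to $x_0$,
and the same inequalities show that $d_k\to0$. In other words,
$u(\xi_k)+v(\eta_k)\to\varphi(x_0)$.

For large $k$, the point $\xi_k$ is interior to $K$. For small $h$ we may then
use $\xi_k+h$ as a competitor in the definition of $U_k(x_k+h)$, which gives
\[
u(\xi_k+h)-u(\xi_k)\le U_k(x_k+h)-U_k(x_k)
\le\Psi_k(x_k+h,y_k)-\Psi_k(x_k,y_k).
\]
Hence $J_k:=(u(\xi_k),p_k,A_k)\in J^{2,+}_{\xi_k}u$. In the same way,
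$J'_k:=(v(\eta_k),q_k,B_k)\in J^{2,+}_{\eta_k}v$. An upper test jet remains one
when its matrix is increased, so we may increase $A_k$ until the last
inequality in \eqref{three} is an equality. Then $J_k+J'_k\to J$.
\end{proof}

The following is immediate. It contains the Subharmonic Addition Theorem
\cite[Theorem 7.1]{CHLP}.

\begin{cor}[Subharmonic Addition]\label{cor:addition}
Let $\F,\G,\cH\subset\J^2$, with $\cH$ closed and $\F+\G\subset\cH$. If $u$ is
$\F$-subharmonic and $v$ is $\G$-subharmonic on $X$, then $u+v$ is
$\cH$-subharmonic on $X$.
\end{cor}

\section{Comparison for $\cM$-monotone Subequations}\label{sec:CP}

Monotonicity and duality enter only at this point.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that \eqref{CP} fails, so that $u+v\le0$ on $\partial\Omega$ while
$u+v$ takes a value $a>0$ in $\Omega$. Let $\psi$ be a strict approximator, and
choose $t>0$ with $t|\psi|<a/2$ on $\overline\Omega$. Then $u+v+t\psi$ attains
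its maximum $c>0$ over $\overline\Omega$ at some $x_0\in\Omega$. So $c-t\psi$
is an upper test function for $u+v$ at $x_0$. Its jet $J$ satisfies
\[
-J=tJ^2_{x_0}\psi+(-c,0,0)\in\Int\cM,
\]
because $\cM$ is a cone with property (N). By Theorem \ref{thm:sum}, there are
$J_k\in\F$ and $J'_k\in\FD$ with $-(J_k+J'_k)\in\Int\cM$. Then $-J'_k$ lies in
$J_k+\Int\cM$, which is an open subset of $\F$ by monotonicity. This
contradicts the definition \eqref{dual} of $\FD$.
\end{proof}

\begin{rem}\label{rem:hypotheses}
The proof uses nothing about $\F$ except $\F+\cM\subset\F$, and it does not use
the convexity of $\cM$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:family}]
We treat (a) and (b) together, with $B_\infty(0):=\R^n$. In both cases
$\Omega\subset y+(\cD\cap B_R(0))$ for some $y\in\R^n$. In case (b) this holds
because $\cD$ contains balls of every radius. The function
$\psi(x):=\frac12|x-y|^2-c$ has $2$-jet $(\psi(x),x-y,I)$. Since $\Omega$ is
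open and bounded, for a large constant $c$ we have
\[
\psi(x)<-\gamma|x-y|,\qquad x-y\in\Int\cD,\qquad \frac{|x-y|}{R}<1
\qquad\text{for all }x\in\Omega.
\]
Hence $J^2_x\psi\in\Int\cM(\gamma,\cD,R)\subset\Int\cM$, and Theorem
\ref{thm:general} applies.

For (c), pick $(r_0,p_0,A_0)$ in the non-empty open cone $\Int\cM$ with
$|p_0|=1$. Choose $\gamma>0$ with $-\gamma\le r_0$ and $\gamma I\ge A_0$. By
(N) and (P), $(-\gamma,q,\gamma I)\in\cM$ for all $q$ near $p_0$. So if
$\theta\in(0,1)$ is close enough to $1$, scaling gives
\[
(-\gamma|p|,\,p,\,\gamma|p|I)\in\cM\qquad\text{for all $p$ in }\
\cD:=\{p\in\R^n:\ \langle p,p_0\rangle\ge\theta|p|\}.
\]
Using (N) and (P) once more, we get $\cM(\gamma,\cD,1/\gamma)\subset\cM$.
\end{proof}

\section{Comparison for Nonlinear Operators}\label{sec:operators}

For completeness, we include the Correspondence Principle
\cite[Theorem 11.13]{CHLP}, which carries these results over to equations
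$F(u,Du,D^2u)=c$.

Let $F\in C(\F)$. The pair $(F,\F)$ is {\em compatible} in either of two cases.
In the {\em unconstrained case}, $\F=\J^2$. In the {\em constrained case}, $\F$
is a subequation, $c_0:=\inf_\F F$ is finite, and
$\partial\F=\{J\in\F:F(J)=c_0\}$. The pair is {\em $\cM$-monotone} if
$J+J'\in\F$ and $F(J+J')\ge F(J)$ for all $J\in\F$ and $J'\in\cM$. The operator
$F$ is {\em topologically tame} if each of its level sets has empty interior.

Fix $c\in F(\F)$ and put $\F_c:=\{J\in\F:F(J)\ge c\}$. An upper semicontinuous
function $u$ is an {\em admissible subsolution} of $F=c$ if each of its upper
test jets $J$ satisfies $J\in\F$ and $F(J)\ge c$. A lower semicontinuous
function $w$ is an {\em admissible supersolution} if each of its lower test
jets $J\in-J^{2,+}_x(-w)$ satisfies $J\notin\F$ or $F(J)\le c$.

\begin{thm}[The Correspondence Principle]\label{thm:correspondence}
Let $(F,\F)$ be a compatible pair which is $\cM$-monotone for a monotonicity
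cone subequation $\cM$. Let $F$ be topologically tame, and let $c\in F(\F)$.
Then the admissible subsolutions of $F=c$ are exactly the $\F_c$-subharmonics,
and the admissible supersolutions are exactly the $\F_c$-superharmonics.
Consequently, on every $\Omega$ allowed by Theorem \ref{thm:general} or Theorem
\ref{thm:family},
\[
u\le w\ \text{ on }\partial\Omega\quad\Longrightarrow\quad
u\le w\ \text{ on }\Omega
\]
whenever $u,-w\in\USC(\overline\Omega)$, with $u$ an admissible subsolution and
$w$ an admissible supersolution in $\Omega$.
\end{thm}

\begin{proof}
The claim for subsolutions restates the definition. By \eqref{dual}, the claim
for supersolutions follows from the identity
\[
\Int\F_c=\{J\in\F:\ F(J)>c\},
\]
which we now prove. If $J\in\F$ and $F(J)>c$, then $J\notin\partial\F$ by
compatibility, so $J\in\Int\F_c$ by continuity. Conversely, suppose that
$J\in\Int\F_c$ and $F(J)=c$. The open set $(\Int\F_c)\cap(J-\Int\cM)$ is
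non-empty, because $\Int\cM$ contains arbitrarily small jets. On this set,
monotonicity gives $c\le F\le F(J)=c$, which contradicts tameness.

Finally, $\F_c+\cM\subset\F_c$. By Remark \ref{rem:hypotheses}, the proofs of
Section \ref{sec:CP} apply to $\F_c$, with $v:=-w$.
\end{proof}

\end{document}
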